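\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\newcommand{\kk}{\Bbbk}
\newcommand{\pp}{\mathfrak p}

\subjclass[2010]{13F20, 13A15, 13A02}

\begin{document}

\title[A short proof of the sharp bound for the resurgence]{A short proof of the sharp bound for \\ the resurgence of sums of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp bound of Kien--Nguyen--Thuan for the resurgence of $I+J$, where $I$ and $J$ are ideals in disjoint sets of variables. The lower bound, the upper bound and its sharpness are read off from one formula, which determines all the containments $(I+J)^{(s)}\subseteq (I+J)^r$. The binomial expansion of symbolic powers is not used. The only tools are linear algebra, basic properties of associated primes, and Krull's intersection theorem.
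\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a nonzero proper homogeneous ideal in a standard graded polynomial ring $A$ over an arbitrary field $\kk$. Its symbolic powers, taken with respect to all associated primes, are the ideals
\[
I^{(s)}=\bigcap_{\pp\in\Ass(I)}\left(I^sA_\pp\cap A\right).
\]
The containment problem asks which of them lie in a given ordinary power. By Ein--Lazarsfeld--Smith \cite{ELS01} and Hochster--Huneke \cite{HH02}, one has $I^{(hr)}\subseteq I^r$ for all $r\ge 1$, where $h$ is the largest height of a prime in $\Ass(I)$. Thus the \emph{resurgence}
\[
\rho(I)=\sup\left\{\frac sr: s,r\ge 1,\ I^{(s)}\not\subseteq I^r\right\},
\]
defined by Bocci and Harbourne \cite{BH10}, is finite.

Let $J$ be a nonzero proper homogeneous ideal in a second polynomial ring $B$ over $\kk$, and write $I+J$ for the ideal that $I$ and $J$ generate in $A\otimes_\kk B$. Bisui, H\`a, Jayanthan and Thomas \cite[Theorem 2.7]{BHJT} showed that $\rho(I+J)$ lies between $\max\{\rho(I),\rho(J)\}$ and $\rho(I)+\rho(J)$. Jayanthan, Kumar and Mukundan \cite[Theorems 3.6 and 3.9]{JKM} computed it when $\rho(I)=\rho(J)=1$. The optimal upper bound is the main theorem of Kien, Nguyen and Thuan \cite[Theorem 2.3]{KNT}, and our purpose is to prove it more simply.

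\begin{thm}[= Theorem \ref{thm_bound}]
For $I$ and $J$ as above,
\[
\max\{\rho(I),\rho(J)\}\le \rho(I+J)\le \max\left\{\rho(I),\rho(J),\frac{2(\rho(I)+\rho(J))}{3}\right\}.
\]
The two bounds coincide when one of $\rho(I),\rho(J)$ is at least twice the other. The upper bound is also attained by a pair of ideals with $\rho(I)=\rho(J)=1$.
\end{thm}

The proof in \cite{KNT} has three parts. It starts from the binomial expansion $(I+J)^{(s)}=\sum_{i}I^{(i)}J^{(s-i)}$ of \cite[Theorem 4.1]{HJKN}, whose analogue for minimal primes is \cite[Theorem 3.4]{HNTT}. That expansion is obtained through saturated powers, colon ideals of binomial sums, and the associated primes and depth of tensor products. Next, a case analysis places each summand inside $(I+J)^r$, and the resulting supremum is evaluated. Finally, sharpness is deduced from a five-step computation of all symbolic powers of a family of monomial ideals \cite[Lemma 2.6]{KNT}, which also serves other purposes there. Bisui and Hu \cite{BHu} extended the inequalities to certain graded domains over algebraically closed fields, again relying on the binomial expansion. We know of no other proof.

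We write the ordinary power as an intersection, instead of writing the symbolic power as a sum. The ideal $(I+J)^r$ is the intersection of the ideals $I^m+J^n$ with $m+n=r+1$. Modulo each of these the ring is a tensor product, so the two factors can be treated one at a time. The outcome is an exact formula for the numbers
\[
\lambda_I(m)=\sup\{s\ge 0: I^{(s)}\not\subseteq I^m\},\qquad m\ge 1.
\]
(Recording containments by such a sequence is a standard device; compare \cite{DD21,HKNN}.)

\begin{prop}[= Proposition \ref{prop_formula}]
For every $r\ge 1$,
\[
\lambda_{I+J}(r)=\max\{\lambda_I(m)+\lambda_J(n): m,n\ge 1,\ m+n=r+1\}.
\]
\end{prop}

The terms with $m=1$ or $n=1$ give the lower bound, a one-line estimate of the other terms gives the upper bound, and the term $m=n=2$ gives sharpness. For the last point we keep the example of \cite{KNT}, but a short induction replaces the computation of its symbolic powers.

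Several ingredients are known, and are proved here for completeness. The inequality ``$\ge$'' in the formula is \cite[Lemma 3.3]{BHJT}; see also \cite[Lemma 2.2]{KNT}. Swanson and Walker \cite[Section 2]{SW19} used intersections of the above kind to find primary decompositions of $(I+J)^r$, and the prototype for regular sequences is the parametric decomposition of Heinzer, Ratliff and Shah \cite{HRS95}. The containments of Lemma \ref{lem_symbolic} also follow from the binomial expansion. Our direct proof of them adapts the usual argument for lifting a regular element from the closed fiber of a flat map; see \cite[Lemma 1.2.17]{BrH}.

\medskip
\noindent\textbf{Organization.} Section \ref{sect_bound} contains the whole proof of the theorem, and depends on none of the results quoted above. Section \ref{sect_equality} is a supplement, in which the formula is used to describe the cases of equality.

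\section{Proof of the sharp bound for the resurgence of sums}
\label{sect_bound}

We keep the notation $I\subseteq A$, $J\subseteq B$, and set $R=A\otimes B$ and $P=I+J$. All tensor products are over $\kk$. For ideals $K\subseteq A$ and $L\subseteq B$, we have
\begin{equation}
\label{eq_tensor}
R/(K+L)=(A/K)\otimes (B/L).
\end{equation}
Call a ring element \emph{regular} on a module if multiplication by it is injective. The elements regular on $A/I$ are those outside the union of the primes in $\Ass(I)$. Prime avoidance, applied to $I^s:f$, therefore gives
\begin{equation}
\label{eq_symbolic}
I^{(s)}=\{f\in A: uf\in I^s \text{ for some $u\in A$ regular on $A/I$}\},
\end{equation}
and likewise for $J$ and $P$. In particular, the symbolic powers form a descending chain with $I^{(0)}=A$ and $I^{(1)}=I$.

\begin{lem}
\label{lem_ordinary}
For every $r\ge 1$,
\[
P^r=\bigcap_{\substack{m,n\ge 1\\ m+n=r+1}}(I^m+J^n).
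\]
\end{lem}

\begin{proof}
Choose decompositions $A=U_0\oplus\cdots\oplus U_r$ and $B=V_0\oplus\cdots\oplus V_r$ into $\kk$-subspaces such that $I^m=\bigoplus_{i\ge m}U_i$ and $J^n=\bigoplus_{j\ge n}V_j$ for $0\le m,n\le r$. Then $R=\bigoplus_{i,j}U_i\otimes V_j$. The ideal $P^r=\sum_{m=0}^r I^m\otimes J^{r-m}$ is spanned by the summands with $i+j\ge r$, and $I^m+J^n$ by those with $i\ge m$ or $j\ge n$. If $i+j\ge r$, the latter condition holds whenever $m+n=r+1$. If $i+j<r$, it fails for $(m,n)=(i+1,r-i)$.
\end{proof}

\begin{lem}
\label{lem_symbolic}
For all $i,j\ge 0$, we have
\begin{enumerate}[\quad \rm (1)]
\item $I^{(i)}J^{(j)}\subseteq P^{(i+j)}$;
\item $P^{(i+j+1)}\subseteq I^{(i+1)}+J^{(j+1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Suppose that $uf\in I^i$ and $vg\in J^j$, where $u\in A$ is regular on $A/I$ and $v\in B$ is regular on $B/J$. Then $uv$ is regular on $(A/I)\otimes (B/J)=R/P$, and $uvfg\in P^{i+j}$. Now use \eqref{eq_symbolic}.

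(2): We first change one tensor factor.

\textbf{Claim:} Let $N$ be a $B$-module. If $u\in R$ is regular on $(A/I)\otimes N$, then it is regular on $(A/I^{(s)})\otimes N$ for all $s\ge 1$.

By definition, $A/I^{(s)}$ embeds in the direct sum of the modules $M=A_\pp/I^sA_\pp$ with $\pp\in\Ass(I)$. So it suffices to show that $u$ is regular on each $M\otimes N$. Since $A/\pp$ embeds in $A/I$, the element $u$ is regular on $(A/\pp)\otimes N$, hence on its localization $\kappa\otimes N$, where $\kappa=A_\pp/\pp A_\pp$. Each $\pp^tM/\pp^{t+1}M$ is a direct sum of copies of $\kappa$, so $u$ is regular on $(\pp^tM/\pp^{t+1}M)\otimes N$. By induction on $t$, an element of $M\otimes N$ killed by $u$ lies in $\pp^tM\otimes N$ for all $t\ge 0$. Its coefficients with respect to a $\kk$-basis of $N$ then lie in $\bigcap_t\pp^tM$, which is zero by Krull's intersection theorem over $A_\pp$. This proves the claim.

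Let $f\in P^{(i+j+1)}$, and choose $u\in R$ regular on $R/P=(A/I)\otimes(B/J)$ with
\[
uf\in P^{i+j+1}\subseteq I^{i+1}+J^{j+1}\subseteq I^{(i+1)}+J^{(j+1)}.
\]
By the claim, $u$ is regular on $(A/I^{(i+1)})\otimes(B/J)$. By the claim with the two factors exchanged, it is regular on $(A/I^{(i+1)})\otimes(B/J^{(j+1)})$. In view of \eqref{eq_tensor}, this gives $f\in I^{(i+1)}+J^{(j+1)}$.
\end{proof}

Here is the full statement of \cite[Theorem 2.3]{KNT}.

\begin{thm}[Kien--Nguyen--Thuan]
\label{thm_bound}
Let $I\subseteq A$ and $J\subseteq B$ be nonzero proper homogeneous ideals in standard graded polynomial rings over $\kk$. Put $a=\rho(I)$ and $b=\rho(J)$. Then
\[
\max\{a,b\}\le\rho(I+J)\le \sup_{m,n\ge 2}\left\{a,b,\frac{ma+nb}{m+n-1}\right\}=\max\left\{a,b,\frac{2(a+b)}{3}\right\},
\]
where $m,n$ are integers. If $\max\{a,b\}\ge 2\min\{a,b\}$, then $\rho(I+J)=\max\{a,b\}$. The upper bound is sharp: over every field there are $I$ and $J$ with $a=b=1$ and $\rho(I+J)=4/3$.
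\end{thm}

Recall that $\lambda_I(m)=\sup\{s\ge 0: I^{(s)}\not\subseteq I^m\}$. We allow the value $\infty$, so that no finiteness theorem is needed. Directly from the definitions, $I^{(s)}\subseteq I^m$ if and only if $s>\lambda_I(m)$, and
\begin{equation}
\label{eq_lambda}
\lambda_I(1)=0,\qquad \rho(I)=\sup_{m\ge 1}\frac{\lambda_I(m)}{m}.
\end{equation}

\begin{prop}
\label{prop_formula}
For every $r\ge 1$,
\[
\lambda_P(r)=\max\{\lambda_I(m)+\lambda_J(n): m,n\ge 1,\ m+n=r+1\}.
\]
\end{prop}

\begin{proof}
Let $c$ be the right-hand side, and let $m,n\ge 1$ be any integers with $m+n=r+1$.

If $f\in I^{(i)}\setminus I^m$ and $g\in J^{(j)}\setminus J^n$, then $fg\in P^{(i+j)}$ by Lemma \ref{lem_symbolic}(1). By \eqref{eq_tensor}, $fg$ is not in the ideal $I^m+J^n$, which contains $P^r$. Thus $\lambda_P(r)\ge i+j$, and therefore $\lambda_P(r)\ge c$.

For the converse we may assume $c<\infty$. Lemma \ref{lem_symbolic}(2), with $i=\lambda_I(m)$ and $j=\lambda_J(n)$, gives
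\[
P^{(c+1)}\subseteq P^{(i+j+1)}\subseteq I^{(i+1)}+J^{(j+1)}\subseteq I^m+J^n.
\]
Hence $P^{(c+1)}\subseteq P^r$ by Lemma \ref{lem_ordinary}, that is, $\lambda_P(r)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
By \eqref{eq_lambda} and Proposition \ref{prop_formula},
\begin{equation}
\label{eq_rho}
\rho(I+J)=\sup_{m,n\ge 1}q(m,n),\qquad\text{where } q(m,n)=\frac{\lambda_I(m)+\lambda_J(n)}{m+n-1}.
\end{equation}
The terms $q(m,1)=\lambda_I(m)/m$ have supremum $a$, and the terms $q(1,n)$ have supremum $b$. The remaining terms satisfy $q(m,n)\le (ma+nb)/(m+n-1)$. This proves both inequalities.

Put $D=\max\{a,b,2(a+b)/3\}$. For $m,n\ge 2$ we have
\begin{equation}
\label{eq_estimate}
ma+nb=2(a+b)+(m-2)a+(n-2)b\le (m+n-1)D.
\end{equation}
So the supremum in the theorem is at most $D$, and the choice $m=n=2$ shows that it equals $D$. If, say, $a\ge 2b$, then $2(a+b)/3\le a$, and both bounds equal $a$.

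For sharpness, let $I$ and $J$ be copies, in disjoint variables, of the ideal in Lemma \ref{lem_example} below. Then $a=b=1$ and $4/3=q(2,2)\le\rho(I+J)\le D=4/3$.
\end{proof}

The following example is the one in \cite[Lemma 2.5]{KNT}.

\begin{lem}
\label{lem_example}
The ideal $I=(x^3,xy^2,y^3z)\subseteq\kk[x,y,z]$ satisfies $I^{(2)}\not\subseteq I^2$, and $I^{(n+1)}\subseteq I^n$ for all $n\ge 0$. Consequently $\lambda_I(2)=2$ and $\rho(I)=1$.
\end{lem}

\begin{proof}
As $I=(x^3,xy^2,y^3)\cap(x,z)$, its associated primes are $(x,y)$ and $(x,z)$. Both $z\cdot x^3y^3=x^3(y^3z)$ and $y\cdot x^3y^3=x(xy^2)^2$ lie in $I^2$, so $x^3y^3\in I^{(2)}$. The monomial generators of $I^2$ not involving $z$ are $x^6$, $x^4y^2$ and $x^2y^4$, so $x^3y^3\notin I^2$.

Put $Q_n=(x,y)^{3n}\cap(x,z)^n$. Since $I^n\subseteq Q_n$ and the powers of $(x,y)$ and $(x,z)$ are primary, $I^{(n)}\subseteq Q_n$. We show that $Q_{n+1}\subseteq I^n$ by induction, the case $n=0$ being trivial. Let $n\ge 1$ and $f=x^\alpha y^\beta z^\gamma\in Q_{n+1}$, so that
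\[
\alpha+\beta\ge 3n+3,\qquad \alpha+\gamma\ge n+1.
\]
If $\beta\le 3$, then $x^{3n}$ divides $f$. If $\beta>3$, then $xy^2$ or $y^3z$ divides $f$, because $\alpha+\gamma>0$. Dividing by either one lowers $\alpha+\beta$ by $3$ and $\alpha+\gamma$ by $1$, so $f\in IQ_n\subseteq I^n$.

Thus $\lambda_I(n)\le n$ for all $n\ge 1$, with equality for $n=2$, and $\rho(I)=1$ by \eqref{eq_lambda}.
\end{proof}

\begin{rem}
The grading played no role. The inequalities of Theorem \ref{thm_bound} hold, with the same proof, for proper ideals in any noetherian $\kk$-algebras $A,B$ such that $A\otimes B$ is noetherian, if an empty supremum is read as $0$.

The binomial expansion of \cite{HJKN} is a by-product of the two lemmas. Indeed, the proof of Lemma \ref{lem_ordinary}, applied to the chains of symbolic powers, gives
\[
\sum_{i=0}^rI^{(i)}J^{(r-i)}=\bigcap_{m=1}^r\left(I^{(m)}+J^{(r+1-m)}\right),
\]
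and by Lemma \ref{lem_symbolic}, $P^{(r)}$ lies between the two sides.
\end{rem}

\section{When is the upper bound attained?}
\label{sect_equality}

Write $a=\rho(I)$ and $b=\rho(J)$ as before. These numbers are finite, as recalled in the introduction, and we may assume $a\ge b$. For $a\ge 2b$ the upper bound is always attained. Formula \eqref{eq_rho} settles the remaining range.

\begin{cor}
\label{cor_equality}
With this notation:
\begin{enumerate}[\quad \rm (1)]
\item If $\rho(I+J)>a$, then the supremum in \eqref{eq_rho} is a maximum. In particular, $\rho(I+J)$ is rational.
\item Suppose that $a<2b$. Then $\rho(I+J)=2(a+b)/3$ if and only if $\lambda_I(2)=2a$ and $\lambda_J(2)=2b$. In particular, the upper bound is strict unless $2a$ and $2b$ are integers.
\end{enumerate}
\end{cor}

\begin{proof}
(1): Choose $c$ with $a<c<\rho(I+J)$. Since $q(m,n)\le a+a/(m+n-1)$, only finitely many terms $q(m,n)$ exceed $c$.

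(2): Here $D=2(a+b)/3>a\ge b$. By (1), $\rho(I+J)=D$ if and only if $q(m,n)=D$ for some $m,n$. The terms with $m=1$ or $n=1$ are at most $a$, and \eqref{eq_estimate} is strict unless $m=n=2$. So the condition is that $\lambda_I(2)+\lambda_J(2)=2a+2b$. It remains to note that $\lambda_I(2)\le 2a$ and $\lambda_J(2)\le 2b$.
\end{proof}

\begin{rem}
By Corollary \ref{cor_equality}(1), $\rho(I+J)$ takes only countably many values for given $a$ and $b$, and it is rational when $a$ and $b$ are. Both points were raised as questions in \cite[Section 4]{KNT}. They can also be deduced from known results on asymptotic resurgence, by combining \cite[Theorem 2.6]{BHJT} with \cite[Proposition 2.2]{DD21}.
\end{rem}

\end{document}
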